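\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}

\title{A multiplicity bound for all powers of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicity of every power of a graded ideal is bounded sharply in terms of the maximal shifts of the ideal itself, and the case of equality is determined.
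\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$ the standard graded polynomial ring with graded maximal ideal $\mm$, and $I\subset\mm$ a nonzero graded ideal of codimension $s$. We write
\[
F\colon\quad \cdots\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0=S
\]
for the minimal graded free resolution of $S/I$, and $M_i=M_i(I)$ for the largest degree of a basis element of $F_i$. Thus $M_0=0$. The resolution is \emph{pure with shifts} $d_1,d_2,\ldots$ if all basis elements of $F_i$ have degree $d_i$. If in addition $S/I$ is Cohen-Macaulay, then its multiplicity is $e(S/I)=d_1\cdots d_s/s!$, by Huneke and Miller \cite{HM}.

The inequality in the following statement was conjectured by Herzog, Huneke and Srinivasan, see \cite{HS}.

\medskip\noindent
{\bf Multiplicity theorem.} {\em One has
\[
e(S/I)\leq \frac{1}{s!}\prod_{i=1}^s M_i,
\]
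with equality if and only if $S/I$ is Cohen-Macaulay with a pure resolution.}

\medskip\noindent
It was proved by Eisenbud and Schreyer \cite{ES} for Cohen-Macaulay rings, and by Boij and S\"oderberg \cite{BS} in general. Powers of ideals were among the first test cases. Guardo and Van Tuyl \cite{GT} treated powers of complete intersections. Herzog and Zheng \cite[Theorem 2.1]{HZ} showed for every $I$ that
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{s!\,e(S/I^k)}{\prod_{i=1}^sM_i(I^k)}\leq 1,
\end{equation}
and Puthenpurakal \cite{P} found large classes of ideals for which the limit is less than $1$.

The multiplicity theorem shows that each quotient in (\ref{limit}) is at most $1$. However, this estimate involves the resolution of $I^k$, which is hard to predict from that of $I$. In this paper we bound $e(S/I^k)$ by the shifts of $I$ alone. Two cases of our main result are
\begin{equation}\label{first}
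e(S/I^k)\leq\frac1{s!}\prod_{i=1}^s\big(M_i+(k-1)M_1\big)\qquad\text{for all }k\geq1,
\end{equation}
and, if $s\geq 2$,
\begin{equation}\label{second}
e(S/I^k)\leq\frac1{s!}\prod_{i=0}^{s-1}\big(kM_1+i(M_2-M_1)\big)\qquad\text{for all }k\geq s-1.
\end{equation}
The first contains both the multiplicity theorem and (\ref{limit}). The second depends only on the degrees of the generators of $I$ and of their relations. No assumption is made on $I$ or on $K$. Neither inequality is obtained by applying the multiplicity theorem to $I^k$, since the shifts of $I^k$ may exceed the factors on the right hand side.

In Section 1 we transfer graded complexes to a product of projective lines. The line bundles used there are those from which Eisenbud and Schreyer \cite{ES} construct supernatural bundles. Pairing such bundles with complexes that need not be exact is the theme of Eisenbud and Erman \cite{EE}.

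In Section 2 we prove the general bound, Theorem \ref{main}. In particular, $e(S/I^k)$ is bounded as if a tensor product of $k$ truncated resolutions of $I$, of total length $s-1$, were a resolution of $I^k$. Tensor products of resolutions were used by Eisenbud, Huneke and Ulrich \cite{EHU} to bound socle degrees. These authors conjectured that an $\mm$-primary ideal whose resolution is linear for $q$ steps has $I^k$ equal to a power of $\mm$ once $kq\geq n-1$. Symmetric powers of a linear presentation were used for a special family of ideals in \cite{RSWY}, and Yang \cite{Y} has proved the conjecture in characteristic zero by means of Schur complexes. That statement is the linear, $\mm$-primary case of our bound, see Remarks \ref{remarks}.

In Section 3 we show that the bound is reached exactly when $S/I^k$ is Cohen-Macaulay and has a pure resolution with the predicted shifts. This extends the improved multiplicity conjecture of \cite{HZ} to our setting. We also show that (\ref{first}) and (\ref{second}) are attained for every $k$ in their range, and that the range in (\ref{second}) cannot be enlarged.

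\section{Graded complexes and products of projective lines}

In this section $K$ is algebraically closed and $T=K[x_1,\ldots,x_s]$ has graded maximal ideal $\nn$. We put
\[
X=(\PP^1)^s,\qquad t=2s,\qquad \cO_X(1)=\cO(t,\ldots,t).
\]
The value of $t$ will matter only in Section 3. We regard $W=H^0(X,\cO_X(1))^s$ as an affine space, and call $\gamma=(\gamma_1,\ldots,\gamma_s)\in W$ \emph{finite} if the zero scheme $Z_\gamma$ of $\gamma_1,\ldots,\gamma_s$ is finite.

\begin{Lemma}\label{bad}
The points of $W$ which are not finite lie in a closed subset of codimension at least $t+1$.
\end{Lemma}

\begin{proof}
If $\gamma$ is not finite, let $j$ be the least index with $\dim V(\gamma_1,\ldots,\gamma_j)>s-j$. All components of $V(\gamma_1,\ldots,\gamma_{j-1})$ have dimension $s-j+1\geq1$, and $\gamma_j$ vanishes on one of them. Since $\cO_X(1)$ is the $t$th power of a very ample line bundle, any $t+1$ points impose independent conditions on its sections. So for fixed $\gamma_1,\ldots,\gamma_{j-1}$ the section $\gamma_j$ lies in a finite union of linear subspaces of codimension at least $t+1$. The assertion follows by counting dimensions for each $j$.
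\end{proof}

Let $G$ be a complex of finitely generated graded free $T$-modules. Replacing $T(-a)$ by $\cO_X(-a)$, and $x_i$ by $\gamma_i$ in the differentials, we get a complex $G_\gamma$ of vector bundles on $X$. For a graded ideal $J\subset T$ we let $J_\gamma\subset\cO_X$ be the ideal sheaf generated by the sections $f(\gamma)$ with $f\in J$ homogeneous. Note that $(J^k)_\gamma=(J_\gamma)^k$.

\begin{Lemma}\label{transfer}
Let $\gamma$ be finite.
\begin{enumerate}
\item[(a)] If $G_\pp$ is split exact for all primes $\pp\neq\nn$, then the stalk of $G_\gamma$ is split exact at every point outside $Z_\gamma$.
\item[(b)] Let $J$ be $\nn$-primary, with graded free resolution $Q$. Then $Q_\gamma$ is a resolution of $J_\gamma$, and $\cO_X/J_\gamma$ has length $s!\,t^s\,\ell(T/J)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After trivializing $\cO_X(1)$ near a closed point $\xi$, the stalk of $G_\gamma$ is obtained from $G$ by the base change $T\to\cO_{X,\xi}$, $x_i\mapsto\gamma_i$. If $\xi\notin Z_\gamma$, this map factors through $T_\pp$ for a prime $\pp\neq\nn$. This proves (a), and shows that $Q_\gamma$ resolves $J_\gamma=\cO_X$ at $\xi$.

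If $\xi\in Z_\gamma$, the $\gamma_i$ are a system of parameters of the regular local ring $\cO_{X,\xi}$. Hence $T_\nn\to\cO_{X,\xi}$ is flat. So $Q_\gamma$ resolves $J_\gamma$ at $\xi$, and $\cO_X/J_\gamma$ has length $\ell(T/J)\,\ell(\cO_{Z_\gamma,\xi})$ there. Finally, $Z_\gamma$ has length $\cO_X(1)^s=s!\,t^s$.
\end{proof}

Let $D=(D_1,\ldots,D_s)$ be a strictly increasing sequence of positive integers. We call a line bundle $\cL$ on $X$ \emph{$D$-regular} if
\[
H^i(X,\cL(-a))=0\qquad\text{for } 1\leq i\leq s \text{ and all } a\leq D_i.
\]
The example we need is $\cL_D=\cO(tD_1-1,\ldots,tD_s-1)$.

\begin{Lemma}\label{kuenneth}
The line bundle $\cL_D$ is $D$-regular and $h^0(\cL_D)=t^sD_1\cdots D_s$. All cohomology groups of $\cL_D(-a)$ vanish if and only if $a\in\{D_1,\ldots,D_s\}$.
\end{Lemma}

\begin{proof}
The $j$th factor of $\cL_D(-a)$ is $\cO_{\PP^1}(t(D_j-a)-1)$. It has no cohomology if $a=D_j$, only $H^0$ if $a<D_j$, and only $H^1$ if $a>D_j$. By the K\"unneth formula, $\cL_D(-a)$ has no cohomology if $a$ is one of the $D_j$, and otherwise has nonzero cohomology exactly in degree $\#\{j : D_j<a\}$. For $a\leq D_i$ this number is less than $i$.
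\end{proof}

\section{The bound for the powers of an ideal}

We shall use repeatedly that
\begin{equation}\label{increasing}
0=M_0<M_1<\cdots<M_s,
\end{equation}
see step (i) in the proof of \cite[Theorem 2.1]{HZ}.

Let $k\geq1$. A sequence $\bp=(p_1,\ldots,p_r)$ of positive integers is called \emph{$k$-admissible} if
\[
r\geq k\qquad\text{and}\qquad p_1+\cdots+p_r=s+k-1.
\]
Then $p_l\leq s$ for all $l$. For $i=1,\ldots,s$ we define
\[
D_i=D_i(k,\bp)=\max\,(M_{j_1}+\cdots+M_{j_r}).
\]
Here the maximum is taken over all $(j_1,\ldots,j_r)$ with $0\leq j_l\leq p_l$ and $\sum_l j_l=i+k-1$ which have at least $k$ nonzero entries. By (\ref{increasing}) we have $kM_1=D_1<\cdots<D_s$. If $r=k$, the $D_i$ are the maximal shifts of the tensor product of $k$ copies of the resolution of $I$, truncated to the lengths $p_1-1,\ldots,p_k-1$.

\begin{Theorem}\label{main}
Let $I\subset S$ be a graded ideal of codimension $s$. For every $k\geq1$ and every $k$-admissible sequence $\bp$,
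\[
e(S/I^k)\leq\frac1{s!}\prod_{i=1}^sD_i(k,\bp).
\]
\end{Theorem}

The proof needs a supply of cycles in a tensor product of truncations. Let $F^{(l)}$ be the subcomplex $F_{p_l}\to\cdots\to F_0$ of $F$, and put
\[
E=F^{(1)}\otimes\cdots\otimes F^{(r)}.
\]
For $0\leq j<r$ let $\pi_j\colon E_j\to I^j$ be the projection onto the summand $F_1^{\otimes j}\otimes F_0^{\otimes(r-j)}$, followed by the map $u_1\otimes\cdots\otimes u_j\mapsto\partial u_1\cdots\partial u_j$.

\begin{Lemma}\label{cycles}
Suppose that $j=0$, or that $p_l\geq2$ for all $l$. Then $\pi_j$ maps the cycles of $E_j$ onto $I^j$.
\end{Lemma}

\begin{proof}
This is clear for $j=0$. Let $j\geq1$, and let $g_1,\ldots,g_j\in I$ be homogeneous. Consider the Koszul complexes
\[
C^{(1)}=K(g_1),\qquad C^{(l)}=K(g_{l-1},g_l)\ \ (2\leq l\leq j),\qquad C^{(j+1)}=K(g_j).
\]
Each $C^{(l)}$ has a comparison map to $F$ which is the identity in degree $0$. As $C^{(l)}$ has length at most $2$, this map lands in $F^{(l)}$. Tensoring these maps, and using $1\in F_0$ in the remaining factors, we get a morphism of complexes
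\[
C=C^{(1)}\otimes\cdots\otimes C^{(j+1)}\longrightarrow E.
\]

Now $C$ is the Koszul algebra on $g_1,g_1,\ldots,g_j,g_j$. Let $v_l\in C^{(l)}$ and $w_l\in C^{(l+1)}$ be the two generators with boundary $g_l$. Then
\[
z=(v_1-w_1)\cdots(v_j-w_j)
\]
is a cycle. A monomial in the expansion of $z$ contributes to $\pi_j$ only if it has exactly one factor from each of $C^{(1)},\ldots,C^{(j)}$ and none from $C^{(j+1)}$. Such a monomial contains $v_j$. Hence it does not contain $w_{j-1}$, so it contains $v_{j-1}$, and so on. Thus only $v_1\cdots v_j$ contributes, and $\pi_j$ sends the image of $z$ to $g_1\cdots g_j$. These products generate $I^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The argument has five steps.

\medskip
(i) We may assume that $K$ is algebraically closed. Choose linear forms $y_1,\ldots,y_{n-s}$ which are a system of parameters of $S/I$. Put $T=S/(y_1,\ldots,y_{n-s})$ and $J=IT$. Then $T$ is a polynomial ring in $s$ variables and $J$ is $\nn$-primary. By \cite[Section 4.7]{BH},
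\begin{equation}\label{length}
e(S/I^k)\leq\ell(T/J^k),
\end{equation}
with equality if and only if $S/I^k$ is Cohen-Macaulay. The complex $F\otimes T$ need not be acyclic. But it is split exact at each prime $\pp\neq\nn$, because the preimage of $\pp$ in $S$ does not contain $I$.

Fix a finite $\gamma\in W$, which exists by Lemma \ref{bad}, and put $\cI=J_\gamma$. A graded free complex $G$ over $S$ gives the complex $(G\otimes T)_\gamma$ on $X$, which we denote by the corresponding script letter. In hypercohomology, its $b$th term is placed in degree $-b$.

\medskip
(ii) Let $D=D(k,\bp)$. We shall prove the following claim.

\smallskip\noindent
$(*)$ {\em For every $D$-regular line bundle $\cL$ and $0\leq j\leq k-1$, the map
\[
H^0(X,\cL\otimes\cI^j)\longrightarrow H^0(X,\cL\otimes\cI^j/\cI^{j+1})
\]
is surjective.}

\smallskip\noindent
Granting this, we apply $(*)$ to $\cL_D$ for $j=0,\ldots,k-1$ in turn, and find that
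\begin{equation}\label{restriction}
H^0(X,\cL_D)\longrightarrow H^0(X,\cL_D\otimes\cO_X/\cI^k)
\end{equation}
is surjective. By Lemmas \ref{transfer} and \ref{kuenneth}, the source has dimension $t^sD_1\cdots D_s$ and the target has dimension $s!\,t^s\ell(T/J^k)$. Together with (\ref{length}) this gives the theorem.

\medskip
(iii) We prove $(*)$ by induction on $k$. Suppose first that $k\geq2$ and that some $p_l$ equals $1$, say $p_r=1$. Then $\bp'=(p_1,\ldots,p_{r-1})$ is $(k-1)$-admissible, and $D'=D(k-1,\bp')$ satisfies $D'_i+M_1\leq D_i$. Hence $\cL(-b)$ is $D'$-regular for $0\leq b\leq M_1$. Taking $b=0$ gives $(*)$ for $j\leq k-2$.

For $j=k-1$, let $b_1,\ldots,b_\mu\leq M_1$ be the degrees of the minimal generators of $I$. Multiplication by these generators defines a map $\bigoplus_\nu\cL(-b_\nu)\otimes\cI^{k-2}\to\cL\otimes\cI^{k-1}$, which induces a surjection
\[
\bigoplus_\nu\cL(-b_\nu)\otimes\cI^{k-2}/\cI^{k-1}\longrightarrow\cL\otimes\cI^{k-1}/\cI^k.
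\]
These sheaves have finite support, so the map is surjective on global sections. By induction, every section of the source lifts to $\bigoplus_\nu\cL(-b_\nu)\otimes\cI^{k-2}$. This proves $(*)$ for $j=k-1$.

From now on we may therefore assume that $k=1$ or that all $p_l\geq2$. We fix $j\leq k-1$. Then Lemma \ref{cycles} applies.

\medskip
(iv) Write $G_{\geq1}$ for the quotient complex $G/G_0$, and put
\[
A=F^{(1)}_{\geq1}\otimes\cdots\otimes F^{(j)}_{\geq1},\qquad B=F^{(j+1)}\otimes\cdots\otimes F^{(r)},
\]
where $A=S$ if $j=0$. Then $A\otimes B$ is a quotient complex of $E$, and $A=A\otimes B_0$ is a subcomplex of $A\otimes B$. Both $A$ and $A\otimes B$ start in homological degree $j$ with the module $F_1^{\otimes j}$. The multiplication map $F_1^{\otimes j}\to I^j$ kills the boundaries of $A$ and sends those of $A\otimes B$ into $I^{j+1}$. On $X$ we thus have a commutative diagram of complexes
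\begin{equation}\label{diagram}
\begin{array}{ccccc}
&&\cA&\longrightarrow&\cI^j[j]\\
&&\big\downarrow&&\big\downarrow\\
\cE&\longrightarrow&\cA\otimes\cB&\longrightarrow&(\cI^j/\cI^{j+1})[j].
\end{array}
\end{equation}
We claim that the bottom row induces a surjection
\begin{equation}\label{onto}
\HH^{-j}(X,\cL\otimes\cE)\longrightarrow H^0(X,\cL\otimes\cI^j/\cI^{j+1}).
\end{equation}

Let $\cH_b$ denote the $b$th homology sheaf of $\cE$. Outside $Z_\gamma$, by Lemma \ref{transfer}(a), the $l$th tensor factor of $\cE$ is locally homotopy equivalent to a free module in degree $p_l$. Hence $\cH_b$ has finite support for $b<\sum_lp_l=s+k-1$.

In the spectral sequence $H^a(X,\cL\otimes\cH_b)\Rightarrow\HH^{a-b}(X,\cL\otimes\cE)$, the differentials starting from $H^0(X,\cL\otimes\cH_j)$ take values in subquotients of
\[
H^a(X,\cL\otimes\cH_{j+a-1}),\qquad a\geq2.
\]
These groups vanish for $a>s=\dim X$. They also vanish for $a\leq s$, since then $j+a-1<s+k-1$. So the edge map $\HH^{-j}(X,\cL\otimes\cE)\to H^0(X,\cL\otimes\cH_j)$ is surjective.

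The cycles of Lemma \ref{cycles} give local cycles of $\cE$ whose images generate $\cI^j$. Hence $\cH_j\to\cI^j/\cI^{j+1}$ is a surjection of sheaves with finite support. It stays surjective on global sections after twisting by $\cL$, and the claim follows.

\medskip
(v) The cokernel of $A\to A\otimes B$ is $A\otimes B_{\geq1}$, which starts in homological degree $j+1$. For $1\leq i\leq s$, its term in degree $j+i$ is a direct sum of modules $F_{j_1}\otimes\cdots\otimes F_{j_r}$, where $j_l\leq p_l$, $\sum_lj_l=j+i$, and at least $j+1$ of the $j_l$ are nonzero.

Given such a tuple, raise one of its entries by $1$, and do this $k-1-j$ times, always choosing a zero entry if there is one. We can keep $j_l\leq p_l$ throughout, because $i+k-1\leq\sum_lp_l$. The resulting tuple has sum $i+k-1$ and, as $r\geq k$, at least $k$ nonzero entries. By (\ref{increasing}) it follows that the original tuple satisfies $M_{j_1}+\cdots+M_{j_r}\leq D_i$.

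Since $\cL$ is $D$-regular, we conclude that
\[
H^i\big(X,\cL\otimes(\cA\otimes\cB_{\geq1})_{j+i}\big)=0\qquad\text{for all }i\geq 0.
\]
Hence $\HH^{-j}(X,\cL\otimes\cA\otimes\cB_{\geq1})=0$, and so
\[
\HH^{-j}(X,\cL\otimes\cA)\longrightarrow\HH^{-j}(X,\cL\otimes\cA\otimes\cB)
\]
is surjective. By (\ref{diagram}) and (\ref{onto}), every section of $\cL\otimes\cI^j/\cI^{j+1}$ therefore comes from $\HH^{-j}(X,\cL\otimes\cA)$, and thus from $H^0(X,\cL\otimes\cI^j)$. This is $(*)$.
\end{proof}

\begin{Corollary}\label{special}
Let $I\subset S$ be a graded ideal of codimension $s$.
\begin{enumerate}
\item[(a)] Inequality {\rm(\ref{first})} holds for all $k\geq1$.
\item[(b)] Let $2\leq p\leq s$, and let $\delta$ be a number with $M_i\leq M_1+(i-1)\delta$ for $i=2,\ldots,p$. Then
\[
e(S/I^k)\leq\frac1{s!}\prod_{i=0}^{s-1}(kM_1+i\delta)\qquad\text{for all }k\geq\frac{s-1}{p-1}.
\]
For $p=2$ and $\delta=M_2-M_1$ this is {\rm(\ref{second})}.
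\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases we take $r=k$, so that all $j_l$ in the definition of $D_i$ are positive. For (a) let $\bp=(s,1,\ldots,1)$. For (b) choose $1\leq p_l\leq p$ with $\sum_l(p_l-1)=s-1$. Then $\sum_l(j_l-1)=i-1$ implies $\sum_lM_{j_l}\leq kM_1+(i-1)\delta$.
\end{proof}

Let us see how (\ref{limit}) follows. For large $k$, the function $s!\,e(S/I^k)$ is a polynomial of degree $s$. As in \cite{HZ}, we call its leading coefficient $e(I,S)$. Applying (\ref{first}) to the ideal $I^j$ and letting $k$ tend to infinity, we get
\[
j^se(I,S)\leq M_1(I^j)^s\leq\prod_{i=1}^sM_i(I^j)\qquad\text{for every }j.
\]
So the $j$th quotient in (\ref{limit}) is at most $s!\,e(S/I^j)/(j^se(I,S))$, which tends to $1$. The comparison with a complete intersection made in \cite{HZ} corresponds to $\bp=(1,\ldots,1)$, for which Theorem \ref{main} reads $e(S/I^k)\leq\binom{s+k-1}{s}M_1^s$.

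\begin{Examples}
(a) The shifts of $I^k$ can be larger than the $D_i$. Let $a\geq3$ and
\[
I=(g_1,g_2,g_3)\cdot(z_1,z_2),\qquad g_1=u^ax^2,\quad g_2=v^ay^2,\quad g_3=w^axy,
\]
in a polynomial ring in seven variables. Then $s=2$, $M_1=a+3$ and $M_2=2a+5$. The factors in (\ref{first}) and (\ref{second}) are $kM_1$ and $kM_1+a+2$. For $k\geq2$, the monomials $g_1^{k-1}g_2z_1^k$ and $g_1^{k-2}g_3^2z_1^k$ are the only minimal generators of $I^k$ which divide their least common multiple. Their relation is therefore a minimal syzygy, and $M_2(I^k)\geq kM_1+2a$. So for every $k\geq2$ our bound is strictly smaller than the one given by the multiplicity theorem for $I^k$.

(b) For $r>k$ the theorem gives information even when $k=1$. Let $I$ be generated by quadrics with linear relations, and let $s=2r$. For $\bp=(2,\ldots,2)$ we have $D=(2,4,\ldots,2r,2r+1,\ldots,3r)$. Hence
\[
e(S/I)\leq\frac{2^r\,r!\,(3r)!}{((2r)!)^2}\leq\Big(\frac{27}{8}\Big)^{r}<1.84^s,
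\]
where the middle inequality follows by comparing consecutive terms. B\'ezout's theorem gives $2^s$, and the multiplicity theorem requires all of $M_3,\ldots,M_s$.
\end{Examples}

\section{When the bound is reached}

The case of equality in Theorem \ref{main} has the same description as in the multiplicity theorem.

\begin{Theorem}\label{equality}
Equality holds in Theorem \ref{main} if and only if $S/I^k$ is Cohen-Macaulay and has a pure resolution with shifts $D_1,\ldots,D_s$.
\end{Theorem}

\begin{proof}
The condition is sufficient by the formula of Huneke and Miller. Conversely, assume equality, and keep the notation of the proof of Theorem \ref{main}. Then equality holds in (\ref{length}), so $S/I^k$ is Cohen-Macaulay and has the same graded Betti numbers as $T/J^k$. Moreover, the surjection (\ref{restriction}) is bijective for every finite $\gamma$. Since $\cL_D$ has no higher cohomology, it follows that $\cL_D\otimes(J^k)_\gamma$ has no cohomology at all.

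Let $Q$ be the minimal graded free resolution of the ideal $J^k$. It has length $s-1$. By Lemma \ref{transfer}(b),
\begin{equation}\label{vanish}
\HH^*(X,\cL_D\otimes Q_\gamma)=0
\end{equation}
for every finite $\gamma$. We claim that (\ref{vanish}) holds for all $\gamma\in W$.

The complexes $\cL_D\otimes Q_\gamma$ are the fibres of a bounded complex of vector bundles on $X\times W$. By cohomology and base change, there is a bounded complex $\Psi$ of finitely generated projective modules over $R=K[W]$ with the following property: for each prime $\pp$, the cohomology of $\Psi\otimes\kappa(\pp)$ is the hypercohomology of the fibre over $\pp$. This vanishes outside the degrees $-(s-1),\ldots,s$. Hence $\Psi_\pp$ is homotopy equivalent to a minimal free complex of length at most $2s-1$.

Suppose that $\Psi$ is not exact, and let $\pp$ be minimal in the support of its cohomology. By (\ref{vanish}) and Nakayama's lemma this support contains no finite $\gamma$. So $\dim R_\pp\geq t+1>2s-1$ by Lemma \ref{bad}. But a complex of finitely generated free $R_\pp$-modules whose homology is nonzero and of finite length has length at least $\dim R_\pp$, by the new intersection theorem \cite[Section 9.4]{BH}. This is a contradiction. Thus $\Psi$ is exact, hence split exact, and the claim follows.

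Now take $\gamma=0$. Since $Q$ is minimal, all differentials of $Q_\gamma$ are then zero. So (\ref{vanish}) says that $\cL_D(-a)$ has no cohomology whenever $T(-a)$ is a summand of a term of $Q$. By Lemma \ref{kuenneth}, every shift of $Q$ is one of $D_1,\ldots,D_s$. The smallest shifts of the $s$ terms of $Q$ are strictly increasing by minimality, and so are the largest shifts, by (\ref{increasing}) applied to $J^k$. Both sequences must therefore be equal to $D$.
\end{proof}

Next we show that neither the bound nor the range of exponents in Corollary \ref{special} can be improved in general.

\begin{Proposition}\label{sharp}
{\rm(a)} Let $I=(f_1,\ldots,f_s)^a$, where $f_1,\ldots,f_s$ is a regular sequence of forms of degree $\delta$. Then equality holds in Theorem \ref{main} for all $k$ and all $k$-admissible $\bp$ with $r=k$.

{\rm(b)} Let $n=s$, $2\leq p\leq s$ and $I=\mm^{p-1}(x_1^2,\ldots,x_s^2)$. Then $M_i=M_1+i-1$ for $1\leq i\leq p$, and the inequality in Corollary {\rm\ref{special}(b)} with $\delta=1$ fails for every $k<(s-1)/(p-1)$.
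\end{Proposition}

\begin{proof}
(a) The ring $S/(f_1,\ldots,f_s)^b$ is Cohen-Macaulay, and its resolution is pure with shifts $(b+i-1)\delta$, see \cite{GT}. Taking $b=a$ gives $D_i=(ka+i-1)\delta$. Taking $b=ka$ shows that these are the shifts of $I^k$.

(b) Put $L=(x_1^2,\ldots,x_s^2)$. The ideal $I$ is generated in degree $p+1$, and $L/I$ vanishes in degrees greater than $p$. In the exact sequence
\[
\Tor_i^S(L/I,K)\longrightarrow\Tor_{i-1}^S(I,K)\longrightarrow\Tor_{i-1}^S(L,K),
\]
the first term lives in degrees at most $p+i$ and the last in degree $2i$. So $M_i=p+i$ for $1\leq i\leq p$.

The monomial $x_1^{2k-1}x_2\cdots x_s$ has degree $2k+s-2$ and does not belong to $L^k$. If $k(p-1)\leq s-2$, it has a divisor of degree $k(p+1)=kM_1$, and this divisor is not in $I^k$. Thus $I^k$ is strictly contained in $\mm^{kM_1}$, and
\[
e(S/I^k)>\ell(S/\mm^{kM_1})=\frac1{s!}\prod_{i=0}^{s-1}(kM_1+i).\qedhere
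\]
\end{proof}

\begin{Remarks}\label{remarks}
(a) Let $I$ be $\mm$-primary and generated in degree $d$, and suppose that its resolution is linear for $q$ steps, where $1\leq q<n$. That is, $M_i=d+i-1$ for $1\leq i\leq q+1$. For $kq\geq n-1$, Corollary \ref{special}(b) gives $\ell(S/I^k)\leq\ell(S/\mm^{kd})$, and so $I^k=\mm^{kd}$. This is the statement conjectured in \cite{EHU} and proved in characteristic zero in \cite{Y}. Monomial ideals like those in Proposition \ref{sharp}(b) occur in this connection in \cite[Section 8]{EHU}.

(b) Equality also occurs for ideals which are neither $\mm$-primary nor powers of complete intersections. The $4$-Pfaffians of a generic skew-symmetric $5\times5$ matrix generate a prime ideal with $s=3$, $e(S/I)=5$ and $(M_1,M_2,M_3)=(2,3,5)$. Here $e(S/I^2)=4\cdot5=4\cdot5\cdot6/3!$, which is equality in (\ref{second}). Theorem \ref{equality} recovers the known fact that $I^2$ is perfect with a linear resolution.

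(c) If $I$ is $\mm$-primary and generated in degree $d$, then the limit in (\ref{limit}) is $1$, see \cite[Section 4]{P}. Inequality (\ref{second}) then controls the next term. For $n\geq2$, comparing the coefficients of $k^{n-1}$ shows that the first Hilbert coefficient of $I$ satisfies
\[
e_1(I)\geq\frac{n-1}{2}\,d^{\,n-1}(2d-M_2).
\]
By Proposition \ref{sharp}(a) this is sharp.

(d) Theorem \ref{main} uses one sequence $\bp$ for all $s$ factors. One may ask whether the factors can be optimized separately, that is, whether $D_i$ can be replaced by the minimum of $M_{j_1}+\cdots+M_{j_k}$ over all positive $j_l$ with sum $i+k-1$. By (\ref{first}) and (\ref{second}) the answer is yes if $s\leq3$, if the sequence $M_1,\ldots,M_s$ is concave, or if it is convex and $k\geq s-1$. We have not been able to decide the general case.
\end{Remarks}

\end{document}
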